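# High-dimensional logistic regression with missing data: The exact rate of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ridge-regularized logistic regression fitted to imputed or noisy covariates, with sample size $n$ proportional to the dimension $p$. Verchand and Montanari showed that its error converges to a Gaussian prediction. They assume sub-Gaussian data, a ground truth $\theta_0$ with entries polynomially smaller than $n^{1/6}$, and a penalty $\lambda$ in a compact subset of $(0,\infty)$. We determine the order of the deviation from this prediction. If the entries of the data have $s\in(2,4]$ bounded moments, the deviation is at most a constant times
$$n^{-1/2}+\|\theta_0\|_s^s/p^{s/2}$$
for every $\theta_0$ of norm of order $\sqrt p$. The bound holds simultaneously for all $\lambda$ bounded away from zero. It holds simultaneously for all $\lambda\ge0$ once $n/p$ exceeds the threshold for existence of the unregularized estimator. We prove a matching lower bound for every $s$ and every $\theta_0$.

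## 1 Introduction

When covariates are missing, one commonly fills in the gaps and fits a standard model. Verchand and Montanari (2024), henceforth VM, analyzed this procedure for high-dimensional logistic regression. Their main theorem says that the limiting error depends on the covariates and the imputation rule only through two second moments, so it can be computed in a Gaussian model.

To use such a formula at a finite sample size, one needs to know how accurate it is, and for which signals. This paper answers both questions up to constants.

### 1.1 Problem set-up

Let $X,Z\in\mathbb R^{n\times p}$ have rows $x_i,z_i$, and let $\rho(t)=\log(1+e^t)$. Given $(X,Z)$, the labels $y_i\in\{\pm1\}$ are independent with
$$\mathbb P(y_i=1\mid X,Z)=\rho'(\langle x_i,\theta_0\rangle),\qquad \|\theta_0\|_2=R\sqrt p .$$
The statistician sees $(Z,y)$ and computes
$$\widehat\theta(\lambda)=\arg\min_\theta\ \frac1n\sum_{i=1}^n\rho(-y_i\langle z_i,\theta\rangle)+\frac{\lambda}{2p}\|\theta\|_2^2 .$$
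Its error is described by its components along and orthogonal to $\theta_0$:
$$\xi(\theta)=\frac{\langle\theta,\theta_0\rangle}{R^2p},\qquad \sigma(\theta)=\frac{\|\theta-\xi(\theta)\theta_0\|_2}{\sqrt p}.$$
In the main application, each entry of $X$ is observed independently with probability $\alpha$. *Single imputation* forms $Z$ by replacing missing entries with zero. *Prior imputation* replaces them with independent copies.

### 1.2 A motivating example

Suppose that $\theta_0$ has $k$ nonzero entries of equal size and that the data are sub-Gaussian. Theorem 1 of VM requires $\|\theta_0\|_\infty\lesssim n^{1/6-\gamma_0}$ for some $\gamma_0\in(0,1/6)$, that is, $k\gtrsim n^{2/3+2\gamma_0}$. Its proof gives the rate $n^{-\gamma_0/12}$, which is never better than $n^{-1/72}$.

We show that the worst-case deviation is of order $n^{-1/2}+1/k$. Universality therefore holds exactly when $k\to\infty$, and it holds at rate $n^{-1/2}$ exactly when $k\gtrsim\sqrt n$.

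### 1.3 Contributions and paper outline

**An upper bound for every signal.** Theorem 1 gives the rate $n^{-1/2}+\|\theta_0\|_s^s/p^{s/2}$, with no logarithmic factor. It needs only $s>2$ moments and no condition on the spread of $\theta_0$.

**The whole regularization path.** The supremum over $\lambda$ is taken inside the expectation. Above the existence threshold it runs over $[0,\infty)$.

**Optimality.** Theorem 2 shows that the rate is attained for every $s$ and $\theta_0$. This holds under either imputation rule, and also with fully observed data.

Section 2 states the results and Section 3 proves them. Section 4 discusses what remains open. The appendices prove the supporting lemmas.

### 1.4 Related work

**Exact asymptotics with Gaussian data.** The limit for fully observed data is due to Sur and Candès (2019) without a penalty and to Salehi et al. (2019) with one. Candès and Sur (2020) found the existence threshold. For Gaussian noisy covariates, VM obtain the rate $n^{-1/4}$, up to logarithms, at a fixed $\lambda>0$. Bellec (2022) gives root-$n$ bounds for Gaussian designs, with data-dependent quantities in place of the deterministic limit.

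**Universality.** General results include Montanari and Saeed (2022) and Han and Shen (2023). Logistic regression is treated by Han (2024) and Mallory et al. (2025); see also Park and Lee (2026). Yaakoubi et al. (2026) and Zhang et al. (2026) describe non-universal limits for concentrated designs. For uniformly convex losses, Louart (2026) proves root-$n$ Gaussian fluctuations of linear functionals around their own means. To our knowledge, the order of the deviation from the Gaussian prediction has not been determined before.

**Techniques.** We use the leave-one-out method of El Karoui (2018). Three ingredients give the sharp rate:

- Samples with a large entry are treated as a low-rank perturbation.
- The coordinates of the estimator are bounded by conditioning on the labels.
- The symmetry of the logistic link cancels the third-order term in a Lindeberg expansion.

The proofs do not rely on the results of VM.

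### 1.5 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\odot$ for the entrywise product, and $t_-=\max(-t,0)$. Constants $c,C>0$ may change between lines and depend only on the parameters $K_1,K_2,K_3,s$ introduced below. The symbol $\mathbb E_i$ denotes expectation over sample $i$ alone. The Marcinkiewicz–Zygmund (MZ) inequality states that $\mathbb E|\sum_i\vartheta_i|^t\asymp\mathbb E(\sum_i\vartheta_i^2)^{t/2}$ for independent centered $\vartheta_i$ and fixed $t\ge1$.

## 2 Main results

### 2.1 The Gaussian prediction

**Assumption 1 (Parameter regularity).** The numbers $\delta=n/p$, $R$, $\alpha_c$ and $\alpha_2$ lie in $[K_1,K_2]\subset(0,\infty)$, and $\alpha_c^2\le\alpha_2$.

Let $G,G_1,G_2$ be independent standard Gaussians and put $r=\alpha_c/\sqrt{\alpha_2}$. Given these, let $Y\in\{\pm1\}$ equal $1$ with probability $\rho'(rRG_1+\sqrt{1-r^2}RG_2)$. Set $T=YG_1$. This variable is independent of $G$, and its density is at least $c$ on $[-1,1]$.

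**Definition 1 (Asymptotic loss).** For $\sigma,\gamma\ge0$ and $\xi\in\mathbb R$, let
$$L(\sigma,\xi,\gamma)=\frac{\lambda(\sigma^2+\xi^2R^2)}2-\frac{\alpha_2\gamma\sigma^2}{2\delta}+\mathbb E\min_u\Big[\rho(-u)+\frac\gamma2\big(u-\sqrt{\alpha_2}(\xi RT+\sigma G)\big)^2\Big].$$

This is the loss of VM after multiplying the scalar variables by $Y$. Following Candès and Sur (2020), define the threshold
$$\delta_c=\Big(\inf_{t\in\mathbb R}\mathbb E(tT+G)_-^2\Big)^{-1}\ \ge\ 2 .$$

**Assumption 2 (Range of penalties).** Either $\lambda_-=K_1$, or $\lambda_-=0$ and $\delta\ge(1+K_1)\delta_c$.

**Lemma 1.** *For every $\lambda\ge\lambda_-$, the function $\Psi=\sup_{\gamma\ge0}L(\cdot,\cdot,\gamma)$ has a unique minimizer $(\sigma_\star(\lambda),\xi_\star(\lambda))$.*

### 2.2 The rate of universality

**Definition 2 (Universality class).** For $s\in(2,4]$, we write $(X,Z)\in\mathcal U_s$ if the pairs $(X_{ij},Z_{ij})$ are independent and centered, with
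$$\mathbb EX_{ij}^2=\frac1p,\quad \mathbb EZ_{ij}^2=\frac{\alpha_2}p,\quad \mathbb EX_{ij}Z_{ij}=\frac{\alpha_c}p,\quad \mathbb E|X_{ij}|^s\vee\mathbb E|Z_{ij}|^s\le\frac{K_3}{p^{s/2}} .$$

The class $\mathcal U_4$ contains the sub-Gaussian class of VM. Single imputation has $(\alpha_c,\alpha_2)=(\alpha,\alpha)$, and prior imputation has $(\alpha,1)$. Put
$$\Lambda=\frac{\|\theta_0\|_s^s}{p^{s/2}},\qquad \mathsf{err}(\lambda)=|\sigma(\widehat\theta(\lambda))-\sigma_\star(\lambda)|\vee|\xi(\widehat\theta(\lambda))-\xi_\star(\lambda)| .$$
We set $\mathsf{err}(0)=\infty$ if the unregularized loss has no unique minimizer.

**Theorem 1.** *Under Assumptions 1 and 2, every $(X,Z)\in\mathcal U_s$ and every $\theta_0$ with $\|\theta_0\|=R\sqrt p$ satisfy*
$$\mathbb E\Big[1\wedge\sup_{\lambda\ge\lambda_-}\mathsf{err}(\lambda)\Big]\le C\big(n^{-1/2}+\Lambda\big).$$

**Theorem 2.** *Under Assumption 1, for every $s$ and $\theta_0$ there is a matrix $X$ with independent symmetric entries of variance $1/p$ and $\mathbb E|\sqrt pX_{ij}|^s\le9$ that has the following property. If $(X,Z)\in\mathcal U_s$ and $\mathbb E[Z_{ij}\mid X_{ij}]=\alpha_cX_{ij}$, then for all $n\ge C$ and $\lambda\ge C$,*
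$$\mathbb E|\xi(\widehat\theta(\lambda))-\xi_\star(\lambda)|\ge\frac c\lambda\big(n^{-1/2}+\Lambda\big).$$
*For $s=4$, the entries of $X$ are i.i.d. and sub-Gaussian, and their law does not depend on $\theta_0$.*

The condition on $Z$ covers both imputation rules, independent additive noise, and $Z=X$. Also, $\mathsf{err}(\lambda)\le C$ for $\lambda\ge K_1$. Hence, for large $K_3$ and $n$, the supremum over $\mathcal U_s$ of the left side of Theorem 1 is of order exactly $n^{-1/2}+\Lambda$, for each $\theta_0$.

In particular, universality over the class holds if and only if $\|\theta_0\|_\infty=o(\sqrt p)$. With four moments, the rate is $n^{-1/2}$ if and only if $\|\theta_0\|_4=O(p^{3/8})$. This includes every signal with $\|\theta_0\|_\infty=O(n^{1/4})$, and so the whole setting of VM. For signals with bounded entries, three moments give the rate $n^{-1/2}$ and fewer do not. The case $Z=X$, $\lambda=0$ gives a rate for the limit of Sur and Candès (2019).

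## 3 Proofs

### 3.1 Preliminaries

Rescaling $Z,\theta,\lambda,\alpha_c$ reduces the problem to $\alpha_2=1$. We may take $K_3$ large enough that $\mathcal U_s$ contains the Gaussian pair. We assume $n\ge C$ and, only when $\lambda_-=0$, also $\Lambda\le c$. Otherwise Theorem 1 is trivial.

Put $\mu=\lambda\delta$, so that the estimator minimizes
$$F(\theta)=\sum_i\rho(-y_i\langle z_i,\theta\rangle)+\tfrac\mu2\|\theta\|^2 .$$
We parametrize the path by $\nu=(1+\mu)^{-1/2}\in(0,\nu_+]$, where $\nu_+$ corresponds to $\lambda_-$. A dot denotes $d/d\nu$. Set
$$\epsilon=n^{-1/2}+\Lambda,\qquad \ell_j=1+|\theta_{0j}|,\qquad h_i=\langle z_i,\theta_0\rangle .$$
Since $R^sp^{1-s/2}\le\Lambda\le R^s$, we have $p^{-s/2}\sum_j\ell_j^s\le C\Lambda$.

**Light and heavy samples.** Let $\chi_{ij}=\mathbf 1\{\ell_j|Z_{ij}|\le1\}$ and $\chi_i=\prod_j\chi_{ij}$. Sample $i$ is *light* if $\chi_i=1$ and *heavy* otherwise. Markov's inequality gives
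$$\mathbb P(\chi_{ij}=0)+\ell_j^2\,\mathbb E(1-\chi_{ij})Z_{ij}^2\le C\ell_j^sp^{-s/2},\qquad \mathbb P(\chi_i=0)\le C\Lambda. \tag{1}$$
Let $W$ have rows $\chi_iz_i$, and let $P$ be the projection onto the span of the heavy $z_i$. A superscript $(S)$ means that the samples in $S$ are deleted.

**Lemma 2.** *On an event $\Omega$ with $\mathbb P(\Omega^c)\le n^{-2}$, the following hold for all $|S|\le2$ and all $\nu$.*

*(a) $\|W^{(S)}\|\le C$.*

*(b) $F^{(S)}$ has a unique minimizer over $\mathbb R^p$ and over each hyperplane $\{\theta_j=0\}$. These minimizers have norm at most $C_1\nu\sqrt p$.*

*(c) For $\|\theta\|\le C_1\sqrt p$,*
$$H^{(S)}(\theta):=\mu I+W^{(S)\top}\operatorname{diag}(\rho''(Z\theta))W^{(S)}\succeq c\nu^{-2}I .$$

If (a)–(c) hold for a given $S$ and all $\nu$, let $\theta^{(S)}$ be the minimizer of $F^{(S)}$ and put
$$Q^{(S)}=H^{(S)}(\theta^{(S)})^{-1},\qquad A^{(S)}=\nu^{-2}Q^{(S)}P^{(S)}Q^{(S)} .$$
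Otherwise, and at $\nu=0$, set all three to zero. They are independent of the samples in $S$. On $\Omega$, the vector $\theta:=\theta^{(\emptyset)}$ is the estimator.

We have $\partial_\mu\theta=-(\nabla^2F)^{-1}\theta$ and $\partial_\mu Q=-Q(\partial_\mu H)Q$, where the derivative along the path obeys $\|\partial_\mu H\|_F\le C\sqrt p$. As $d\mu/d\nu=-2\nu^{-3}$, the following bounds hold surely, with any superscript $(S)$:
$$\begin{gathered}\|\theta\|\le C\nu\sqrt p,\qquad \|Q\|+\|WQ\|+\|A\|\le C\nu^2,\\ \|\dot\theta\|+\|\dot Q\|_F+\|W\dot Q\|_F+\|\dot A\|_F\le C\sqrt p.\end{gathered} \tag{2}$$
On $\Omega$, deleting sample $k$ moves the minimizer by at most $C\nu^2\|z_k\|$, by (c). In Frobenius norm, it therefore changes $H$ by at most $C\|z_k\|$, and it changes $P$ by at most $1$. So on $\Omega$, for $|S|\le1$,
$$\|\theta^{(S)}-\theta^{(Sk)}\|+\|Q^{(S)}-Q^{(Sk)}\|_F+\|A^{(S)}-A^{(Sk)}\|_F\le C\nu^2(1+\|z_k\|). \tag{3}$$

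**Lemma 3.** *For $|S|\le1$ and every $j$, $\ \mathbb E\sup_\nu|\theta^{(S)}_j/\nu|^s\le C\ell_j^s$.*

Lemmas 2 and 3 are proved in Appendix C, and Lemmas 4–7 in Appendix B.

**Deleting one sample.** Write
$$u_i=\langle z_i,\theta\rangle,\quad u_i^0=\langle z_i,\theta^{(i)}\rangle,\quad \psi_i=y_i\rho'(-y_iu_i),\quad D_i=\rho''(u_i),$$
$$t_i=z_i^\top Q^{(i)}z_i,\qquad g_i=W^{(i)}Q^{(i)}z_i,\qquad \eta_i=\|g_i\|_3^3+z_i^\top A^{(i)}z_i .$$

**Lemma 4.** *On $\Omega$, for light $i$, we have $\|\theta-\theta^{(i)}-\psi_iQ^{(i)}z_i\|^2\le C\eta_i$. Moreover, there are $t',t''\in[0,C]$, both within $C\eta_i$ of $t_i$, such that*
$$u_i=u_i^0+t'\psi_i,\qquad D_i\,z_i^\top Qz_i=\frac{D_it''}{1+D_it''}.$$

For a symmetric matrix $B$, define
$$\zeta_i[B]=\sum_jB_{jj}(\chi_{ij}Z_{ij}^2-\mathbb E\chi_{ij}Z_{ij}^2),\qquad \mathrm{off}_i[B]=\sum_{j\ne l}B_{jl}Z_{ij}Z_{il}.$$
By (1), every light sample satisfies
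$$z_i^\top Bz_i=p^{-1}\operatorname{tr}B+\zeta_i[B]+\mathrm{off}_i[B]+O(\Lambda\|B\|). \tag{4}$$
Let $\omega_i=\chi_i(1+|h_i|+\|z_i\|^2)$ and $\upsilon_i=\sup_\nu\nu^{-1/2}|u_i^0|$.

**Lemma 5.** *(a) For $1\le m\le8$ and deterministic $v$ and $B$,*
$$\mathbb E\omega_i^m\le C,\qquad \mathbb E\omega_i^m\langle z_i,v\rangle^2\le C\|v\|^2/p,\qquad \mathbb E\omega_i^m\zeta_i[B]^2\le C\epsilon\|B\|_F^2/p .$$

*(b) For every $\nu_0\le\nu_+$,*
$$\mathbb E\,\omega_i\sup_{\nu\le\nu_0}\Big(\|g_i\|_3^3+\zeta_i[Q^{(i)}]^2+|\mathrm{off}_i[Q^{(i)}]|+|\mathrm{off}_i[A^{(i)}]|+p^{-1}\operatorname{tr}A^{(i)}\Big)\le C\nu_0\epsilon .$$
*At each fixed $\nu$, $\ \mathbb E\omega_i\eta_i\le C\nu\epsilon$.*

*(c) $\mathbb E(1-\chi_i)(1+|h_i|+\|z_i\|+\upsilon_i)^2\le C\Lambda$.*

Lemmas 4 and 5(b) remain valid, with the same proofs, when one further sample is deleted throughout.

**Averaging over samples.** For $s>3$, the next lemma uses evenness to gain over the usual third-moment bound.

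**Lemma 6.** *Let $f:\mathbb R^3\to\mathbb R$ be even, with derivatives of orders $0,\dots,6$ bounded by $C(1+|v|)^2$. Let $V_j$ be independent centered vectors with $\sum_j\mathbb E|V_j|^2\le C$. Let $V_j'$ be independent centered Gaussian vectors with the same covariances. Then*
$$\Big|\mathbb Ef\Big(\sum_jV_j\Big)-\mathbb Ef\Big(\sum_jV_j'\Big)\Big|\le C\sum_j\mathbb E|V_j|^s .$$

Call $\phi(h,u)$ *admissible* if $|\phi|\le C(1+|h|+|u|)$ and its derivatives of orders $1,\dots,6$ are bounded by $C(1+|h|)$. Write $\phi_i=\phi(y_ih_i,y_iu_i^0)$.

**Lemma 7.** *Let $\phi$ be admissible.*

*(a) The process $\mathcal S(\nu)=\frac1n\sum_i(\chi_i\phi_i-\mathbb E_i\chi_i\phi_i)$, $\nu\in[0,\nu_+]$, satisfies*
$$\mathbb E\,\mathcal S(0)^2\le C/n,\qquad \mathbb E(\mathcal S(\nu)-\mathcal S(\nu'))^2\le C(|\nu-\nu'|^2+\epsilon)/n .$$

*(b) Suppose also that $|\phi|\le C(1+|h|)$, and let $B\in\{Q,A\}$. At each $\nu$, the average $\frac1n\sum_i\chi_i\phi_i\zeta_i[B^{(i)}]$ is the sum of a term bounded by $C\nu^2\epsilon$ and a term with second moment at most $C\epsilon/n$.*

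**The limiting equations.** For $t\ge0$, let $U(u,t)$ solve $U=u+t\rho'(-U)$. Put
$$\psi=\rho'(-U),\qquad \kappa=\frac{\rho''(U)}{1+t\rho''(U)},\qquad\text{so that}\qquad \partial_u\psi=-\kappa,\quad\partial_t\psi=-\kappa\psi .$$
For bounded $t$, every derivative of $U$ of positive order is bounded. Given $w=(a,\sigma,\tau)$, let $\mathsf E$ denote expectation over $(T,G)$, with $U,\psi,\kappa$ evaluated at $(aT+\sigma G,\tau)$. Define $e(w)\in\mathbb R^3$ by
$$e_1=\mu a-\delta\mathsf E[\psi T],\qquad e_2=\mu(a^2+\sigma^2)-\delta\mathsf E[\psi U],\qquad e_3=\mu\tau-1+\delta\tau\mathsf E\kappa .$$
For a constant $C_2$, let
$$\mathcal C_\nu=\{w:\ \sigma\ge0,\ a^2+\sigma^2\le C_2\nu^2,\ \nu^2/C_2\le\tau\le C_2\nu^2\}.$$

**Lemma 8.** *Let $\mu\ge0$ and $w,w'\in\mathcal C_\nu$.*

*(a) $|w-w'|\le C(|e(w)|+|e(w')|)$, where $C$ may depend on $C_2$ but not on $\mu$.*

*(b) If $e(w)=0$, then $(\sigma,a/R)$ is the unique minimizer of $\Psi$.*

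*(c) If $e(w)=0$ and $\delta\ge(1+K_1)\delta_c$, then $a^2+\sigma^2\le C_0^2$, where $C_0$ depends on neither $\mu$ nor $C_2$.*

This lemma is proved in Appendix A.

### 3.2 Proof of Theorem 1 and Lemma 1

Let $w(\nu)=(a,\sigma,\tau)=(R\xi(\theta),\sigma(\theta),p^{-1}\operatorname{tr}Q)$. On $\Omega$, this curve is $C$-Lipschitz and lies in $\mathcal C_\nu$ for a suitable $C_2$, by (2) and $\|H\|\le C\nu^{-2}$.

Let $m\ge0$ be the least integer with $2^{-m}\le\epsilon$. Let $\mathcal N$ consist of the points $l2^{-m}\nu_+$, $1\le l\le2^m$, and one arbitrary further point of $(0,\nu_+]$. Then $|\mathcal N|\le C/\epsilon$.

**Step 1: Averages are close to Gaussian expectations.** For admissible $\phi$, put
$$\mathcal D[\phi]=\frac1n\sum_i\chi_i\phi_i-\mathsf E\phi(RT,aT+\sigma G).$$
We claim that
$$\mathbb E\,\mathbf 1_\Omega\max_{\mathcal N}|\mathcal D[\phi]|\le C\epsilon. \tag{5}$$
We make four replacements.

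(i) Replace $\chi_i\phi_i$ by $\mathbb E_i\chi_i\phi_i$. Dyadic chaining and Lemma 7(a) bound the cost by
$$Cn^{-1/2}\Big(1+\sum_{l=0}^m2^{l/2}(2^{-l}+\sqrt\epsilon)\Big)\le Cn^{-1/2}.$$

(ii) Remove $\chi_i$. This costs $C\Lambda$ by Lemma 5(c).

(iii) Make the sample Gaussian. We have $\mathbb E_i\phi_i=\mathbb E_if(\sum_jV_j)$, where
$$f(v)=\sum_{y=\pm1}\rho'(yv_1)\phi(yv_2,yv_3),\qquad V_j=(X_{ij}\theta_{0j},\,Z_{ij}\theta_{0j},\,Z_{ij}\theta_j^{(i)}). \tag{6}$$
The function $f$ is even, so the cost is $C\Lambda$ by Lemmas 6 and 3. The Gaussian value is $\mathsf E\phi(RT,R\xi(\theta^{(i)})T+\sigma(\theta^{(i)})G)$.

(iv) Replace $\theta^{(i)}$ by $\theta$. This costs $Cp^{-1/2}$ by (3).

This proves (5). For the averages in Lemma 7(b), summing second moments over $\mathcal N$ gives
$$\mathbb E\max_{\mathcal N}\Big|\frac1n\sum_i\chi_i\phi_i\zeta_i[B^{(i)}]\Big|\le C\epsilon+C\sqrt{|\mathcal N|\epsilon/n}\le C\epsilon. \tag{7}$$

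**Step 2: The estimator nearly solves the limiting equations.** We work on $\Omega$. The identities $\mu\theta=\sum_i\psi_iz_i$ and $\operatorname{tr}(QH)=p$ give
$$\mu Ra=\frac1p\sum_i\psi_ih_i,\quad \mu(a^2+\sigma^2)=\frac1p\sum_i\psi_iu_i,\quad 1-\mu\tau=\frac1p\sum_i\chi_iD_iz_i^\top Qz_i. \tag{8}$$

Consider first the heavy samples. Since $\nabla F^{(i)}(\theta)=\psi_iz_i$, monotonicity of the gradient gives $y_iu_i\ge y_iu_i^0$. Hence $|\psi_iu_i|\le1+|u_i^0|$. By Lemma 5(c), the heavy samples contribute at most $C\Lambda$ to (8), in expected supremum over $\nu$.

For the light samples, define
$$\phi^1(h,u;t)=h\psi(u,t),\qquad \phi^2=U\psi,\qquad \phi^3=t\kappa .$$
These functions and their first two $t$-derivatives are admissible, uniformly in $t\in[0,C]$. The $t$-derivatives are bounded by $C(1+|h|)$.

Lemma 4 gives $y_iu_i=U(y_iu_i^0,t')$. So the $i$th summand of the $k$th sum in (8) is $\phi_i^k(t_i)+O((1+|h_i|)\eta_i)$. By (3) and (4),
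$$t_i=\tau+\zeta_i[Q^{(i)}]+\mathrm{off}_i[Q^{(i)}]+O(\nu^2\epsilon),$$
and every term here is bounded on $\Omega$. By Taylor's theorem, the summand equals
$$\phi_i^k(\tau)+\partial_t\phi_i^k(\tau)\,\zeta_i[Q^{(i)}]+O(\mathcal R_i), \tag{9}$$
where
$$\mathcal R_i=\chi_i\sqrt{1+h_i^2}\,\big(\eta_i+\zeta_i[Q^{(i)}]^2+|\mathrm{off}_i[Q^{(i)}]|+\nu^2\epsilon\big).$$

Expand the term $z_i^\top A^{(i)}z_i$ of $\eta_i$ using (4). Apply (7), with $\phi=\sqrt{1+h^2}$, to its $\zeta_i$ part, and apply Lemma 5(b) to everything else. This gives $\mathbb E\max_{\mathcal N}\frac1n\sum_i\mathcal R_i\le C\epsilon$.

The first two terms of (9) are handled by (5) and (7). To substitute the random value $\tau$, we use $|\Phi(\tau)|\le|\Phi(0)|+\int_0^C|\Phi'(t)|\,dt$ for each error $\Phi(t)$, and apply (5) or (7) at each fixed $t$. We obtain
$$\mathbb E\,\mathbf 1_\Omega\max_{\mathcal N}|e(w(\nu))|\le C\epsilon. \tag{10}$$

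**Step 3: Passing to the exact solution.** Apply (10) to Gaussian data of dimensions $(ln,lp)$, with $\theta_0=(R,\dots,R)$, and let $l\to\infty$. For each $l$, choose an outcome in $\Omega$ on which the maximum is at most $C\epsilon$. By the Arzelà–Ascoli theorem, a subsequence of the resulting curves converges. The limit $w_\star(\nu)\in\mathcal C_\nu$ is $C$-Lipschitz and satisfies $e(w_\star(\nu))=0$ for all $\nu\in(0,\nu_+]$.

Lemma 8(b) now proves Lemma 1 and identifies $w_\star=(R\xi_\star,\sigma_\star,\tau_\star)$. For the original data, Lemma 8(a) and the Lipschitz bounds give, on $\Omega$,
$$\sup_\nu|w(\nu)-w_\star(\nu)|\le C\max_{\mathcal N}|e(w(\nu))|+C\epsilon .$$
Together with (10) and $\mathbb P(\Omega^c)\le n^{-2}$, this proves Theorem 1. ∎

### 3.3 Proof of Theorem 2

We take $\lambda_-=K_1$, fix $\nu$, and include it in $\mathcal N$.

**Step 1: An expansion for large penalties.** Put $\Xi=\frac1n\sum_iy_ih_i-R\,\mathbb ET$. We claim that
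$$\mathbb E\,\mathbf 1_\Omega\Big|\mu(a-a_\star)-\frac{\delta}{2R}\Xi\Big|\le C(\sqrt\nu+n^{-1/4})\,\epsilon. \tag{11}$$
Write $\psi_ih_i=\frac12y_ih_i-\frac12h_i\tanh(u_i/2)$ in the first identity of (8). We repeat Step 2 above for the second part, with $\phi^\circ=\phi^1-h/2$ in place of $\phi^1$. The expected errors on $\Omega$ are as follows.

- By (3), $|\tanh(u_i/2)|\le\sqrt\nu\,\upsilon_i+C\nu(1+\|z_i\|)$. So heavy samples cost $C\sqrt\nu\Lambda$, by Lemma 5(c).
- The remainders satisfy $\mathbb E\mathcal R_i\le C\nu\epsilon$, by Lemma 5(b).
- The terms linear in $\zeta_i$ cost $C(\nu^2\epsilon+\sqrt{\epsilon/n})$, by Lemma 7(b).
- Since $\tau\le C\nu^2$, replacing $\mathcal D[\phi^\circ(\tau)]$ by $\mathcal D[\phi^\circ(0)]$ costs $C\nu^2\epsilon$, by (5) applied to $\partial_t\phi^1$.

It remains to bound $\mathcal D[\phi]$ for $\phi=\phi^\circ(0)=-\frac h2\tanh(u/2)$. We revisit replacements (i)–(iv).

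Here $\mathcal S(0)=0$, so (i) costs $C(\nu+\sqrt\epsilon)n^{-1/2}$. Replacement (ii) costs $C\sqrt\nu\Lambda$, and (iv) costs $C\nu^2p^{-1/2}$. In (iii), apply Lemma 6 to the function $\nu^{-1}f(v_1,v_2,\nu v_3)$, with $\theta^{(i)}/\nu$ in place of $\theta^{(i)}$. By Lemma 3, the cost is $C\nu\Lambda$.

Since $\sqrt{\epsilon/n}\le n^{-1/4}\epsilon$, we have shown that
$$\mu a=\frac\delta{2R}\Xi+\delta J(w),\qquad J(w)=\mathsf E[\psi T],$$
up to an error of the size in (11). Also, $\mu a_\star=\delta J(w_\star)$.

The gradient of $J$ is bounded, and Gaussian integration by parts gives $|\partial_\sigma J|\le C\sigma\le C\nu$. The definitions of $e_1,e_3$ and Lemma 8(a) give $\mu|a-a_\star|+\mu|\tau-\tau_\star|\le C|e(w)|$. Thus $|J(w)-J(w_\star)|\le C\nu|e(w)|$, and (10) completes the proof of (11).

**Step 2: The fluctuation of $\Xi$.** Given $(x_i,z_i)$, each label has probability at least $\rho'(-|\langle x_i,\theta_0\rangle|)$. By the MZ and Paley–Zygmund inequalities, $\mathbb P(|h_i|\ge R/2)\ge c$. Since $\mathbb E\langle x_i,\theta_0\rangle^2=R^2$, it follows that $\mathbb E|y_ih_i-\mathbb Ey_ih_i|\ge c$. The MZ inequality with $t=1$ then gives
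$$\mathbb E|\Xi|\ge\tfrac12\mathbb E|\Xi-\mathbb E\Xi|\ge cn^{-1/2}.$$

**Step 3: The bias of $\Xi$.** Take $X_{ij}=\sqrt{N_{ij}/p}\,G_{ij}$. Here the $G_{ij}$ are standard Gaussian, the $N_{ij}\ge0$ have mean one and a law depending only on $j$, and all are independent. Put $b_j=|\theta_{0j}|/(R\sqrt p)$. Given the $N_{ij}$, the variable $\langle x_i,\theta_0\rangle$ is Gaussian with variance $v=R^2\sum_jb_j^2N_{ij}$.

The condition $\mathbb E[Z_{ij}\mid X_{ij}]=\alpha_cX_{ij}$ gives
$$\mathbb E\Xi=\alpha_c\big(\mathbb Ek(v)-k(R^2)\big),\qquad k(v)=\mathbb E\big[\sqrt vG\tanh(\sqrt vG/2)\big].$$
The expansion $t\tanh(t/2)=\sum_{m\ge1}4t^2/(t^2+(2m-1)^2\pi^2)$ shows that $k''<0$ on $[0,\infty)$. As $\mathbb Ev=R^2$, we obtain
$$|\mathbb E\Xi|\ge c\,\mathbb E[1\wedge(v-R^2)^2].$$

For $s=4$, let $N_{ij}$ be uniform on $\{0,2\}$. Then $v\le2R^2$ and $\operatorname{Var}v=\Lambda$.

For $s<4$, let $N_{ij}=1+(I_{ij}-\pi_j)/b_j^2$, where $I_{ij}$ is Bernoulli with mean $\pi_j=b_j^s/2$. Take $N_{ij}=1$ if $b_j=0$. Then $v-R^2=R^2\sum_j(I_{ij}-\pi_j)$ and $\sum_j\pi_j=\Lambda/(2R^s)\le1/2$. So $v-R^2\ge R^2/2$ with probability at least $c\Lambda$.

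In both cases $\mathbb EN_{ij}^{s/2}\le3$, which gives the moment bound, and $|\mathbb E\Xi|\ge c\Lambda$. Hence $\mathbb E|\Xi|\ge c\epsilon$. Since $\mathbb E\mathbf 1_{\Omega^c}|\Xi|\le C/n$, the theorem follows from (11) once $\lambda$ and $n$ exceed a constant. ∎

## 4 Discussion

The accuracy of the Gaussian prediction is governed by the sampling error $n^{-1/2}$ and by $\Lambda$, which bounds the Lyapunov ratio of the linear predictor $\langle x_i,\theta_0\rangle$ up to a constant. Estimating proportionally many parameters and imputing the covariates add no further term.

The results have two limitations. The lower bound is proved at every sufficiently large fixed $\lambda$. This makes Theorem 1 sharp as stated, but it does not exclude faster convergence at particular smaller values. Also, for $\delta\le\delta_c$ we give no bound that is uniform as $\lambda\downarrow0$. In that regime, the natural object is the direction of the estimator.

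## Appendix A. Properties of the limiting equations

**Proof of Lemma 8(a).** Put $\eta=|e(w)|+|e(w')|$. Since $\mathcal C_\nu$ is bounded, we may assume $\eta\le c$. Integration by parts gives $\mathsf E[\psi G]=-\sigma\mathsf E\kappa$. Using $U=aT+\sigma G+\tau\psi$, we find
$$\tau(\mu+\delta\mathsf E\kappa)=1+e_3,\qquad \sigma^2(1+e_3)=\delta\tau^2\mathsf E\psi^2+\tau(e_2-ae_1).$$
On $\mathcal C_\nu$ we have $\sigma^2\le C\tau$ and $\mathsf E\psi^2\ge c$. Therefore
$$\big|\sigma-\tau\sqrt{\delta\mathsf E\psi^2}\big|\le C|e(w)|. \tag{12}$$
It follows that $w=\mathcal T(w)+O(\eta)$, and likewise for $w'$, where
$$\mathcal T(w)=\Big(\frac{\delta\mathsf E[\psi T]}\mu,\ \frac{\sqrt{\delta\mathsf E\psi^2}}{\mu+\delta\mathsf E\kappa},\ \frac1{\mu+\delta\mathsf E\kappa}\Big).$$
For $\mu\ge1$, this map is $C/\mu$-Lipschitz on $\mathcal C_\nu$. This proves the claim for $\mu$ above some constant $\mu_1$.

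For $\mu\le\mu_1$, (12) gives $\sigma\ge c$. We use the convex–concave parametrization of Thrampoulidis et al. (2018). Put $\beta=\sigma/\tau$ and $M(v,t)=\min_u[\rho(-u)+(u-v)^2/(2t)]$, and define
$$\mathcal K(a,\sigma,\beta)=\frac\mu2(a^2+\sigma^2)-\frac{\sigma\beta}2+\delta\,\mathsf EM(aT+\sigma G,\sigma/\beta).$$
Since $\nabla M=-(\psi,\psi^2/2)$,
$$\partial_a\mathcal K=e_1,\qquad \partial_\beta\mathcal K=\frac{\delta\tau^2\mathsf E\psi^2-\sigma^2}{2\sigma},\qquad \partial_\sigma\mathcal K=\beta e_3-\frac{\partial_\beta\mathcal K}\tau .$$
Thus $|\nabla\mathcal K|\le C\eta$ at both points. With $\mathbf v=(T,\,G+\psi/\beta)$, we also have
$$\nabla^2_{a,\sigma}\mathcal K=\mu I+\delta\mathsf E[\kappa\mathbf v\mathbf v^\top]\succ0,\qquad -\partial_\beta^2\mathcal K=\frac{\delta\sigma}{\beta^3}\mathsf E[\psi^2(1-\tau\kappa)]>0 .$$
The first matrix is nonsingular even at $\mu=0$, because $\psi$ is bounded and $G$ is not. Both bounds are uniform on compact boxes in $\mathbb R\times(0,\infty)^2$, by the lower bound on the density of $T$. So $(\partial_a\mathcal K,\partial_\sigma\mathcal K,-\partial_\beta\mathcal K)$ is strongly monotone on such a box, which proves (a).

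**Proof of Lemma 8(b).** The formulas for $\mathcal K$ hold for every $\mu\ge0$. If $e(w)=0$, then $\sigma>0$ by (12), and $(a,\sigma,\beta)$ is a saddle point of $\mathcal K$.

For $\sigma'>0$ we have $\delta L(\sigma',a'/R,\gamma)=\mathcal K(a',\sigma',\sigma'\gamma)$. Hence $\delta\Psi(\sigma',a'/R)\ge\mathcal K(a',\sigma',\beta)$, with equality at $(a,\sigma)$. At $\sigma'=0$, both $\delta\Psi$ and the continuous extension of $\mathcal K(\cdot,\cdot,\beta)$ equal $\mu a'^2/2+\delta\mathbb E\rho(-a'T)$. This extension is convex, and strictly convex near $(a,\sigma)$, so $(a,\sigma)$ is its unique minimizer. This proves (b).

**Proof of Lemma 8(c).** Let $V=aT+\sigma G$ and $b=\sqrt{a^2+\sigma^2}$. Since $e_2=0$, we have $\mathsf E[U\rho'(-U)]\ge0$. As $u\rho'(-u)\le1$ for all $u$, and $\rho'(-u)\ge1/2$ for $u\le0$, this gives $\mathsf EU_-\le2$.

By (12), $\|U-V\|_{L^2}=\sigma/\sqrt\delta$. The definition of $\delta_c$ gives $\|V_-\|_{L^2}\ge\sigma/\sqrt{\delta_c}$. The density bound for $T$ gives $\|V_-\|_{L^2}\ge cb$. Therefore
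$$\|U_-\|_{L^2}\ge(1-\sqrt{\delta_c/\delta})\,\|V_-\|_{L^2}\ge cb .$$
Also, $\|U_-\|_{L^4}\le Cb$, because $U\ge V$. The inequality $\|U_-\|_{L^2}^3\le\|U_-\|_{L^1}\|U_-\|_{L^4}^2$ now gives $b\le C_0$. ∎

## Appendix B. Auxiliary proofs for universality

### B.1 Proof of Lemma 4

In this proof, $W$ and $P$ stand for $W^{(i)}$ and $P^{(i)}$. Write $z=z_i$, $q=Q^{(i)}z$, $g=Wq$ and $\eta=\eta_i$. Then
$$\eta=\|g\|_3^3+\nu^{-2}\|Pq\|^2\le C .$$
Let $H_0$ and $H_1$ be the values of $H^{(i)}$ at $\theta^{(i)}$ and $\theta$, and let $\bar H$ be its average over the segment between them. The average of $\nabla^2F^{(i)}$ over this segment is $\bar H+\Gamma$, where $\Gamma=P\Gamma P\succeq0$ comes from the heavy samples.

Put $d=(\bar H+\Gamma)^{-1}z$ and $d'=H_1^{-1}z$. The optimality conditions give $\theta-\theta^{(i)}=\psi_id$. By this and the Sherman–Morrison formula, the two identities hold with $t'=\langle z,d\rangle$ and $t''=\langle z,d'\rangle$.

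Both $H_0-\bar H$ and $H_0-H_1$ have the form $W^\top EW$, with $E$ diagonal and $|E_{kk}|\le|(Wd)_k|$. Put $\Delta=\|Wd\odot g\|$. We have
$$(\bar H+\Gamma)(d-q)=(H_0-\bar H)q-\Gamma Pq,\qquad \|(\bar H+\Gamma)^{-1}\Gamma\|=\|I-(\bar H+\Gamma)^{-1}\bar H\|\le C .$$
Consequently,
$$\|d-q\|\le C\nu^2\Delta+C\|Pq\|,\quad \|d'-q\|\le C\Delta,\quad \Delta\le\|g\|_4^2+C\|g\|_\infty\|d-q\|. \tag{13}$$
If $\|g\|_\infty\le c$, these inequalities give $\Delta\le C(\|g\|_4^2+\|Pq\|)$. Otherwise, the same bound follows from $\Delta\le C$. Since $\|g\|_4^4\le C\|g\|_3^3$, we obtain
$$\Delta^2+\|d-q\|^2+\|d'-q\|^2\le C\eta,\qquad\text{and so}\qquad \|Wd\|_3^3+\|Wd'\|_3^3\le C\eta .$$
This proves the first claim. Next,
$$t''-t_i=d'^\top(H_0-H_1)q,\qquad t'-t_i=d^\top(H_0-\bar H)q-\langle\Gamma d,Pq\rangle .$$
By Hölder's inequality with exponents $(3,3,3)$, the two terms involving $H_0$ are $O(\eta)$. Finally, $\Gamma d=\bar H(q-d)+(H_0-\bar H)q$, so (13) gives $\|\Gamma d\|\le C\Delta+C\nu^{-2}\|Pq\|$. The last term is therefore also $O(\eta)$. ∎

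### B.2 Proof of Lemma 5

We condition on the other samples and drop the index $i$. Let $\omega_{-j}$ be $\omega$ with $Z_j$ set to zero. Then $\omega\le2\chi_j\omega_{-j}$, where $\chi_j$ now stands for $\chi_{ij}$.

**(a)** For a light sample, $h=\sum_j\chi_jZ_j\theta_{0j}$ and $\|z\|^2=\sum_j\chi_jZ_j^2$. Each is a sum of independent terms bounded by $1$, with total mean and variance $O(1)$. For the mean of the first, use $|\mathbb E\chi_jZ_j|\le\ell_j/p$. By Bernstein's inequality, every fixed moment of $\omega$ and $\omega_{-j}$ is bounded.

Let $\vartheta_j$ be centered functions of $Z_j$. The diagonal terms of $\omega^m(\sum_j\vartheta_j)^2$ satisfy $\mathbb E\omega^m\vartheta_j^2\le2^m\,\mathbb E\omega_{-j}^m\,\mathbb E\vartheta_j^2$. The off-diagonal part satisfies $\|\sum_{j\ne l}\vartheta_j\vartheta_l\|_{L^2}\le\sqrt2\sum_j\mathbb E\vartheta_j^2$. Hence
$$\mathbb E\,\omega^m\Big(\sum_j\vartheta_j\Big)^2\le C\sum_j\mathbb E\vartheta_j^2 .$$
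Both claims follow, since $\mathbb E\chi_jZ_j^4\le\mathbb E|Z_j|^s\le C\epsilon/p$.

**(b)** We have $\|\mathrm{off}[B]\|_{L^2}\le\sqrt2\|B\|_F/p$. The matrices $Q$ and $A$ vanish at $\nu=0$. Integrating their derivatives and using (2) and (a) bounds the $\zeta$ and $\mathrm{off}$ terms. The trace of $A$ is at most $C\nu^2$ times the number of heavy samples, whose mean is at most $Cn\Lambda$.

For the cubic term, fix vectors $b,b'$ and write $\langle b,z\rangle^2=\mathrm{off}[bb^\top]+\sum_jb_j^2Z_j^2$. By Cauchy–Schwarz and (a),
$$\mathbb E\,\omega\,|\mathrm{off}[bb^\top]|\,|\langle b',z\rangle|\le Cp^{-3/2}\|b\|^2\|b'\| .$$
Separating coordinate $j$ gives
$$\mathbb E\,\omega Z_j^2|\langle b',z\rangle|\le C|b_j'|\,\mathbb E\chi_j|Z_j|^3+Cp^{-3/2}\|b'\|,$$
and $\mathbb E\chi_j|Z_j|^3\le\mathbb E|Z_j|^{s\wedge3}\le C\epsilon/p$. Thus
$$\mathbb E\,\omega\langle b,z\rangle^2|\langle b',z\rangle|\le C\epsilon\|b\|^2\|b'\|/p .$$
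Apply this to the rows $b_k$ of $WQ$ and their derivatives. By (2), $\|b_k\|\le C$ and $\sum_k\|\dot b_k\|\le Cp$. The bound follows from
$$\sup_{\nu\le\nu_0}\|g\|_3^3\le3\int_0^{\nu_0}\sum_k\langle b_k,z\rangle^2|\langle\dot b_k,z\rangle|\,d\nu .$$
At fixed $\nu$, diagonalizing $A$ and using (a) gives $\mathbb E\omega z^\top Az\le C\,\mathbb E\operatorname{tr}A/p$. This proves the bound on $\eta$.

**(c)** For each $j$,
$$1+|h|+\|z\|+\upsilon\le N_j+|Z_j|\big(\ell_j+\sup_\nu|\theta_j^{(i)}|/\nu\big),$$
where $N_j$ is the left side with $Z_j$ set to zero. Since $\upsilon^2\le\int\langle z,\dot\theta^{(i)}\rangle^2d\nu$, we have $\mathbb EN_j^2\le C$. Now bound the indicator that the sample is heavy by $\sum_j(1-\chi_j)$. Independence, (1) and Lemma 3 bound the $j$th term by $C\ell_j^sp^{-s/2}$. Summing over $j$ proves (c). ∎

### B.3 Proof of Lemma 6

Put $B_t=\sum_j\mathbb E|V_j|^t$ and $S_j=\sum_{l<j}V_l+\sum_{l>j}V_l'$. Note that $\mathbb E|V_j'|^t\le C\mathbb E|V_j|^t$ for $2\le t\le4$. We may assume $B_s\le1$.

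Expand $f(S_j+v)$ around $S_j$ to order $\lceil s\rceil-1$. The remainder is at most $C(1+|S_j|)^2|v|^s$. This follows from Taylor's theorem when $|v|\le1$, and from bounding each term separately when $|v|>1$.

Now replace the $V_j$ one at a time. The terms of order at most two cancel. This proves the lemma for $s\le3$, using only three derivatives and without evenness.

For $s>3$, the third-order terms add at most $CB_3\max_j|\mathbb E\nabla^3f(S_j)|$. The function $\nabla^3f$ is odd, so its mean under a centered Gaussian law is zero. The case $s=3$, applied to $\nabla^3f$, gives $|\mathbb E\nabla^3f(S_j)|\le CB_3$. By Hölder's inequality,
$$B_3^2\le B_2^{2(s-3)/(s-2)}B_s^{2/(s-2)}\le CB_s .\qquad∎$$

### B.4 Proof of Lemma 7

We use a variance bound of the kind found in Rogers and Wagner (1978). If $\varphi_i^k$ does not depend on sample $k$, then
$$\mathbb E\Big(\sum_i(\varphi_i-\mathbb E_i\varphi_i)\Big)^2\le\sum_i\mathbb E\varphi_i^2+\sum_{i\ne k}\mathbb E(\varphi_i-\varphi_i^k)^2. \tag{14}$$
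To see this, center $\varphi_i$ and $\varphi_i^k$ with respect to $\mathbb E_i$, which does not increase the right side. Then $\mathbb E\varphi_i\varphi_k=\mathbb E(\varphi_i-\varphi_i^k)(\varphi_k-\varphi_k^i)$ for $i\ne k$, and (14) follows. Below, $\varphi_i^k$ is obtained by replacing each superscript $(i)$ with $(ik)$.

Let $\psi_k^{(i)}=y_k\rho'(-y_k\langle z_k,\theta^{(i)}\rangle)$, and decompose
$$\theta^{(i)}-\theta^{(ik)}=m_k+\varrho_k,\qquad m_k=\chi_k\psi_k^{(i)}Q^{(ik)}z_k .$$
Both terms are independent of sample $i$. At each $\nu$,
$$\mathbb E\|\varrho_k\|^2\le C\epsilon. \tag{15}$$
On $\Omega$, this follows from Lemmas 4 and 5(b) for light $k$, and from (3) and Lemma 5(c) for heavy $k$. On $\Omega^c$, use $\|\varrho_k\|^2\le Cp$.

Let a prime denote evaluation at $\nu'$. We have
$$\sum_{k\ne i}\chi_k\|z_k\|^2(\psi_k^{(i)}-\psi_k^{(i)\prime})^2\le\|W^{(i)}\|^4\|\theta^{(i)}-\theta^{(i)\prime}\|^2\le Cp|\nu-\nu'|^2 .$$
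Also, $\mathbb E_k\|(Q^{(ik)}-Q^{(ik)\prime})z_k\|^2\le C|\nu-\nu'|^2$ by (2). Hence
$$\sum_{k\ne i}\mathbb E\|m_k-m_k'\|^2\le Cn|\nu-\nu'|^2. \tag{16}$$

**(a)** At $\nu=0$ the summands are independent, which gives the first bound. For the second, apply (14) to $\varphi_i=\chi_i(\phi_i(\nu)-\phi_i(\nu'))$. Lemma 5(a) and (2) give $\mathbb E\varphi_i^2\le C|\nu-\nu'|^2$.

Put $u=\langle z_i,\theta^{(ik)}\rangle$ and $d=\langle z_i,m_k+\varrho_k\rangle$. The derivative bounds on $\phi$ give
$$\begin{aligned}|\varphi_i-\varphi_i^k|&\le C\omega_i\big(|d-d'|+|d|\,(1\wedge|u-u'|)\big)\\ &\le C\omega_i\big(|\langle z_i,\varrho_k\rangle|+|\langle z_i,\varrho_k'\rangle|+|\langle z_i,m_k-m_k'\rangle|+|z_i^\top Q^{(ik)}z_k|\,|u-u'|\big).\end{aligned}$$
For the first three terms, integrate over sample $i$ and use Lemma 5(a), (15) and (16). For the last, integrate first over sample $k$. Its second moment is at most $Cp^{-1}\mathbb E\omega_i^3(u-u')^2\le C|\nu-\nu'|^2/p$. The right side of (14) is therefore at most $Cn(|\nu-\nu'|^2+\epsilon)$.

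**(b)** Take $\varphi_i=\chi_i\phi_i\zeta_i[B^{(i)}]$. By Lemma 5(a), $\mathbb E\varphi_i^2\le C\epsilon$. Since $\chi_i|\zeta_i[B^{(ik)}]|\le C\omega_i$,
$$|\varphi_i-\varphi_i^k|\le C\omega_i|\zeta_i[B^{(i)}-B^{(ik)}]|+C\omega_i^2|\langle z_i,\varrho_k\rangle|+C\omega_i|\zeta_i[B^{(ik)}]|\,|z_i^\top Q^{(ik)}z_k| .$$
By Lemma 5(a), each term has second moment at most $C\epsilon/p$. For the first, (2) and (3) give $\mathbb E\|B^{(i)}-B^{(ik)}\|_F^2\le C$. For the second, use (15). For the third, integrate first over sample $k$. By (14), the centered average has second moment at most $C\epsilon/n$.

It remains to show that $|\mathbb E_i\varphi_i|\le C\nu^2\epsilon$. Use $f$ and $V_j$ from (6). Put $V=\sum_jV_j$, $\vartheta_j=\chi_{ij}Z_{ij}^2-\mathbb E\chi_{ij}Z_{ij}^2$ and $\chi_{-j}=\prod_{l\ne j}\chi_{il}$. Since $\vartheta_j$ is centered,
$$\mathbb E_i\varphi_i=\sum_jB^{(i)}_{jj}\,\mathbb E_i\Big[\vartheta_j\chi_{-j}\big(\chi_{ij}f(V)-f(V-V_j)\big)\Big].$$
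Let $\varsigma=1\wedge(s-2)$. When $\chi_{ij}=1$, the integrand is at most $C\omega_{-j}(Z_{ij}^2+1/p)|V_j|^\varsigma$ in absolute value. When $\chi_{ij}=0$, it is at most $C\omega_{-j}/p$. Hence
$$|\mathbb E_i\varphi_i|\le C\nu^2\sum_j\Big(\frac{(|\theta_{0j}|+|\theta_j^{(i)}|)^\varsigma}{p^{1+\varsigma/2}}+\frac{\mathbb P(\chi_{ij}=0)}p\Big)\le C\nu^2(p^{-\varsigma/2}+\Lambda)\le C\nu^2\epsilon .\qquad∎$$

## Appendix C. Geometric properties of the minimizer

### C.1 Proof of Lemma 2

**Step 1: The operator norm.** We use Corollary 3.12 and Remark 3.13 of Bandeira and van Handel (2016). Consider a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered and bounded by $b$. Suppose the variances in each row sum to at most $v^2$. Then its norm exceeds $Cv+t$ with probability at most $Ne^{-ct^2/b^2}$. Rectangular matrices are covered by symmetric dilation.

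The matrix $W$ is obtained by zeroing rows of $(Z_{ij}\mathbf 1\{|Z_{ij}|\le1\})$. Split the entries of the latter matrix at the level $(\log n)^{-1/2}$.

The mean of the small part has norm at most $Cp^{1-s/2}\log^2n\le C$. By the cited bound, the centered small part has norm at most $C$ with probability $1-n^{-3}$.

Each entry of the large part is nonzero with probability at most $Cp^{-s/2}\log^2n$. So some row or column contains $m$ nonzero entries with probability at most $(n+p)(Cp^{1-s/2}\log^2n)^m$. This is below $n^{-3}$ for a large constant $m$. Outside this event, Schur's test bounds the norm by $m$.

Hence $\|W\|\le M$, for a constant $M$, with probability $1-2n^{-3}$. Comparing with $\theta=0$ shows that every minimizer in (b) satisfies $\mu\|\theta\|^2\le2n$. This proves the lemma for $\lambda_-=K_1$.

From now on $\lambda_-=0$. We may use Theorem 1 at any fixed positive penalty, since that case needs only Step 1.

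**Step 2: With probability at least $0.9$, $\|Wv\|_1\ge c_0\sqrt n$ for all unit $v$.** We split the sphere as in Rudelson and Vershynin (2008). Let $N_t(v)$ count the $i$ with $\sqrt p|\langle z_i,v\rangle|>t$, and let $N_{\rm h}$ count the heavy samples. Then
$$\|Wv\|_1\ge(N_t(v)-N_{\rm h})\,t/\sqrt p .$$
For small enough $\Lambda$, the ratio $N_{\rm h}/n$ is below any prescribed constant with probability $0.95$. When $\|W\|\le M$, the map $v\mapsto\|Wv\|_1$ is $M\sqrt n$-Lipschitz.

The MZ and Paley–Zygmund inequalities give $\mathbb P(\sqrt p|\langle z_i,v\rangle|>1/2)\ge c_1$. So $N_{1/2}(v)\ge c_1n/2$ except with probability $e^{-c_1n/8}$. The $\gamma p$-sparse unit vectors have a $\gamma$-net of size $e^{C\gamma\log(1/\gamma)p}$. For a small constant $\gamma$, a union bound proves the claim for all $v$ within distance $\gamma$ of a sparse unit vector.

For any other unit $v$, remove its $\lfloor\gamma p\rfloor$ largest coordinates. The rest has norm at least $\gamma/2$ and entries at most $(\gamma p)^{-1/2}$. Apply the Berry–Esseen theorem with $s\wedge3$ moments to this part, conditionally on the others. For fixed $t$ and large $n$, this gives $\mathbb P(\sqrt p|\langle z_i,v\rangle|\le t)\le Ct$. Therefore
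$$\mathbb P(N_t(v)\le n/4)\le2^n(Ct)^{3n/4}.$$
These vectors contain a $ct$-net of size $(C/t)^p$, and $p\le n/2$ because $\delta_c\ge2$. A union bound with a small constant $t$ completes the step.

**Step 3: With probability at least $1/2$, $\sum_i(y_i(Wv)_i)_-\ge c\sqrt n$ for all unit $v$.** Fix a small $\mu_0\in(0,1)$. At this penalty, let $\widehat\theta$ be the estimator and let $\tilde\theta$ be the minimizer computed from the light samples alone. Strong convexity gives
$$\frac{\mu_0}2\|\tilde\theta-\widehat\theta\|^2\le\sum_i(1-\chi_i)(1+|\langle z_i,\tilde\theta\rangle|).$$
When $i$ is heavy, $\tilde\theta$ equals the minimizer computed from the other light samples. That vector is independent of sample $i$ and has norm at most $\sqrt{2n/\mu_0}$. By Cauchy–Schwarz, the right side has mean at most $Cn\sqrt{\Lambda/\mu_0}$.

Combine this with Theorem 1 at $\mu_0$ and Lemma 8(c). If $n^{-1}$ and $\Lambda$ are small in terms of $\mu_0$, then $\|\tilde\theta\|\le2C_0\sqrt p$ with probability $0.9$.

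We work on this event and those of Steps 1 and 2. Put $b_i=\rho'(-y_i(W\tilde\theta)_i)$ and $m_i=y_i(Wv)_i$. The optimality condition gives $\sum_ib_im_i=\mu_0\langle\tilde\theta,v\rangle$. Hence
$$\sum_ib_i|m_i|\le2C_0\mu_0\sqrt p+2\sum_i(m_i)_- .$$
At most $4M^2C_0^2p/K^2$ indices have $|(W\tilde\theta)_i|>K$. They contribute at most $2M^2C_0\sqrt p/K$ to $\|Wv\|_1$. For a large constant $K$, Step 2 therefore bounds the left side below by $\rho'(-K)c_0\sqrt n/2$. Neither $K$ nor $c_0$ depends on $\mu_0$, so choosing $\mu_0$ small completes the step.

**Step 4: Conclusion.** Consider
$$N=\min_{\|v\|=1}\sum_i\Big[1\wedge\sqrt p\,(y_i(Wv)_i)_-\Big].$$
On the event of Step 3, the numbers $\sqrt p\,(m_i)_-$ have sum at least $cn$ and sum of squares at most $Cn$. Thus $N\ge cn$ there, and so $\mathbb EN\ge cn$. Changing one sample changes $N$ by at most $1$. By McDiarmid's inequality, the inequality of Step 3 holds with probability $1-e^{-cn}$, after decreasing $c$. Let $\Omega$ be the event that it holds and $\|W\|\le M$.

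On $\Omega$, the bound $\rho(-t)\ge t_-$ gives $F^{(S)}(\theta)\ge(c\sqrt n-2M)\|\theta\|$. So the minimizers in (b) exist and satisfy $\|\theta\|^2\le Cp\min(1,1/\mu)\le C\nu^2p$.

If $\|\theta\|\le C_1\sqrt p$, at most $Cn/K^2$ rows have $|(W\theta)_i|>K$. Delete these rows and those in $S$, and call the result $W'$. For a large constant $K$ and every unit $v$,
$$\sqrt n\,\|W'v\|\ge\|W'v\|_1\ge c\sqrt n-M\sqrt{Cn/K^2+2}\ge c\sqrt n/2 .$$
Thus $H^{(S)}(\theta)\succeq(\mu+c\rho''(K))I$. This proves (c), and with it the uniqueness in (b). ∎

### C.2 Proof of Lemma 3

We write the proof for $S=\emptyset$. Let $\theta^{[j]}$ minimize $F$ over $\{\theta_j=0\}$, and put
$$b_i(\nu)=\nu\,y_i\rho'(-y_i\langle z_i,\theta^{[j]}\rangle).$$
If the properties in Lemma 2 fail, then $\theta=0$ by convention. Suppose they hold. Only coordinate $j$ of $\nabla F(\theta^{[j]})$ is nonzero, so strong convexity gives
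$$|\theta_j|/\nu\le C\Big|\sum_iZ_{ij}b_i(\nu)\Big| .$$
Let $\tilde H$ be the Hessian of the restricted problem. Differentiating its optimality condition gives
$$\|\partial_\mu(b/\nu)\|^2\le\theta^{[j]\top}\tilde H^{-1}\theta^{[j]}\le C\nu^4p .$$
Hence $\|\dot b\|\le C\sqrt p$. Also, $\|b\|_\infty\le1$ and $b(0)=0$. Set $b\equiv0$ whenever the restricted path is undefined or violates these bounds.

Let $\mathcal F$ be generated by the labels and by all columns of $X$ and $Z$ except the $j$th. The curve $b$ is $\mathcal F$-measurable. Given $\mathcal F$, the variables $Z_{ij}$, $i\le n$, are independent. Put $m_i=\mathbb E[Z_{ij}\mid\mathcal F]$.

**The conditional means.** The $m_i$ are independent, and $\mathbb E|m_i|^s\le Cp^{-s/2}$. Let $\mathbb E'$ integrate over the pair $(X_{ij},Z_{ij})$ alone. Since $Z_{ij}$ is centered and $\rho'$ is $1/4$-Lipschitz,
$$\mathbb E|m_i|=\mathbb E\sum_{y=\pm1}\big|\mathbb E'[Z_{ij}\rho'(y\langle x_i,\theta_0\rangle)]\big|\le|\theta_{0j}|\,\mathbb E|X_{ij}Z_{ij}|\le|\theta_{0j}|/p .$$
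The MZ inequality gives $\|\sum_i|m_i|\|_{L^s}\le C\ell_j$. This controls $\sup_\nu|\sum_im_ib_i(\nu)|$.

**The centered part.** By symmetrization conditionally on $\mathcal F$, it suffices to bound $\sup_\nu|\sum_i\varepsilon_iZ_{ij}b_i(\nu)|$ in $L^s$, where the $\varepsilon_i$ are independent signs. By Hölder's inequality and the bounds on $b$,
$$\Big(\sum_iZ_{ij}^2(b_i(\nu)-b_i(\nu'))^2\Big)^{1/2}\le C\mathcal M\,|\nu-\nu'|^{1-2/s},\qquad \mathcal M=n^{1/2-1/s}\Big(\sum_i|Z_{ij}|^s\Big)^{1/s}.$$
Given the data, Dudley's inequality bounds the $L^s$ norm of the supremum by $C\mathcal M$. Finally, $\mathbb E\mathcal M^s\le Cn^{s/2}p^{-s/2}\le C$. ∎
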